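\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\nul}{\mathsf{N}}
\newcommand{\ran}{\mathsf{R}}
\newcommand{\dom}{\mathsf{D}}
\newcommand{\dyadic}{\triangle}
\newcommand{\I}{\mathrm{I}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Quadratic estimates without stopping times]
{Quadratic estimates for perturbed Dirac operators without stopping times}
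\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the quadratic estimates and the
bounded functional calculus of Axelsson, Keith and McIntosh for perturbed
Dirac operators, under their original hypotheses. The decomposition into
cones, the stopping time argument and the John--Nirenberg lemma for Carleson
measures are replaced by one matrix inequality, whose trace telescopes. The
resulting bounds are linear in the size of the system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give a short proof of the estimate
\begin{equation}\label{eq:intro}
 \int_0^\infty\|t\Pi_B(\I+t^2\Pi_B^2)^{-1}u\|^2\,\frac{dt}t\approx\|u\|^2,
 \qquad u\in\overline{\ran(\Pi_B)},
\end{equation}
due to Axelsson, Keith and McIntosh \cite{AKM}. The operator
$\Pi_B=\Gamma+B_1\Gamma^*B_2$ acts in $L_2(\R^n;\C^N)$. It is built from a
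first order operator $\Gamma$ with $\Gamma^2=0$, such as the exterior
derivative, and from bounded measurable matrix functions $B_1$, $B_2$ which
satisfy accretivity conditions. Our hypotheses are exactly those of
\cite{AKM}, so $\Gamma$ need not have constant coefficients.

From \eqref{eq:intro} one obtains a bounded holomorphic functional calculus
for $\Pi_B$. As explained in \cite[Section 3]{AKM}, this contains the
boundedness of the Cauchy integral on Lipschitz curves \cite{CMM} and the
Kato square root estimate for elliptic equations and systems
\cite{AHLMT,AHMT}.

The earlier proofs have two parts. The first, whose strategy goes back to
\cite{Semmes,AT}, replaces the operator in \eqref{eq:intro} by
$\gamma_tA_t$, where $\gamma_t$ is a matrix function and $A_t$ is a dyadic
average. The second shows that $|\gamma_t(x)|^2\,dx\,dt/t$ is a Carleson
measure. For each cube $Q$ and unit vector $\xi$ there is a test function $b$
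whose mean on $Q$ is close to $\xi$ and for which $\gamma_tA_tb$ is under
control. The difficulty is that the means of $b$ on smaller cubes may
degenerate, or turn towards the kernel of $\gamma_t$. The established remedy
is to split the values of $\gamma_t$ into narrow cones \cite{HLM,AHMT}, to
run a stopping time argument for each cone \cite{HM,AHLMT}, and to iterate by
a John--Nirenberg lemma for Carleson measures. The simplest earlier proof we
know is that of Auscher, Axelsson and McIntosh \cite{AAM}, for constant
coefficient differential operators, and it keeps all three steps. The same
scheme underlies the local $T(b)$ theorems of \cite{GH,Rosen}, and stopping
cubes are still used in recent work such as \cite{Nystrom}.

We show that none of the three steps is needed. Let $G_Q$ be the integral of
$\gamma_t^*\gamma_t\,dx\,dt/t$ over the upper half of the Carleson box of
$Q$. On each cube we choose the \emph{best} test function, by maximising a
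quadratic functional. Its mean is $M_Q\xi$ for a Hermitian matrix
$M_Q\le\I$, and the usual test functions serve only to show that $M_Q$ is
uniformly positive. Restricting the maximiser to the children $Q'$ of $Q$
gives
\begin{equation}\label{eq:key}
 M_QG_QM_Q\le\sum_{Q'}|Q'|M_{Q'}-|Q|M_Q .
\end{equation}
The trace of the left side dominates $\tr G_Q$, and the right side
telescopes. This is the Carleson measure estimate. It loses a factor $N$,
whereas the number of cones in \cite{AKM} grows at least exponentially with
$N$.

The first part of the proof also becomes shorter. One exponential weight
supplies all the off-diagonal decay, and the principal part approximation
follows from two bounds on a single error operator. No weighted Poincar\'e
inequality, Littlewood--Paley theory or maximal function is used. The proof
of \eqref{eq:intro} assumes only basic Hilbert space theory, including the
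spectral theorem for selfadjoint operators.

\subsection{Attributions}
To our knowledge the use of \eqref{eq:key} to prove a local $T(b)$ theorem is
new. It was suggested by the subadditive quantities of Armstrong and Smart
\cite{AS} in homogenisation, and \eqref{eq:key} has the form of the Riccati
recursion in linear-quadratic control. Proposition \ref{prop:tb} itself, with
a worse constant, follows from the earlier stopping time arguments. The last
step of its proof is the Bellman function proof of Carleson's embedding
theorem, as in Nazarov, Treil and Volberg \cite{NTV}. The test functions of
Lemma \ref{lem:test} are those of \cite[Lemma 5.10]{AKM}, and Lemma
\ref{lem:mean} is a form of \cite[Lemma 5.6]{AKM}, which derives from
\cite{AHLMT}. Conjugation by an exponential weight is the method of Combes
and Thomas \cite{CT}. Section \ref{sec:op} rearranges operator theory from
\cite{ADM,CDMY,AKM,AAM}. We prove each of these ingredients in the form in
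which it is used.

\section{Statement of results}\label{sec:statement}

The domain, range and null space of an operator are written $\dom(\cdot)$,
$\ran(\cdot)$ and $\nul(\cdot)$. Inner products are linear in the first
variable, and $|\cdot|$ is the Euclidean norm of a vector or the operator
norm of a matrix. The hypotheses of \cite{AKM} on a triple
$\{\Gamma,B_1,B_2\}$ of operators in a Hilbert space $\mH$ are as follows.

\begin{itemize}
\item[(H1)] $\Gamma$ is closed and densely defined, and
$\ran(\Gamma)\subset\nul(\Gamma)$.
\item[(H2)] $B_1$ and $B_2$ are bounded, and there are $\kappa_1,\kappa_2>0$
with $\re(B_1u,u)\ge\kappa_1\|u\|^2$ on $\ran(\Gamma^*)$ and
$\re(B_2u,u)\ge\kappa_2\|u\|^2$ on $\ran(\Gamma)$. We write
$\omega_j<\frac\pi2$ for the supremum of $|\arg(B_ju,u)|$ over nonzero $u$ in
the respective range, and $\omega=\frac12(\omega_1+\omega_2)$.
\item[(H3)] $B_2B_1\ran(\Gamma^*)\subset\nul(\Gamma^*)$ and
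$B_1B_2\ran(\Gamma)\subset\nul(\Gamma)$.
\item[(H4)] $\mH=L_2(\R^n;\C^N)$.
\item[(H5)] $B_1$ and $B_2$ act by multiplication by $L_\infty$ matrix
functions.
\item[(H6)] Every bounded Lipschitz function $\eta$ maps $\dom(\Gamma)$ and
$\dom(\Gamma^*)$ into themselves, and the commutators $[\Gamma,\eta]$ and
$[\Gamma^*,\eta]$ act by multiplication by matrix functions of norm at most
$c|\nabla\eta(x)|$.
\item[(H7)] $\int\Gamma u=0$ and $\int\Gamma^*v=0$ whenever
$u\in\dom(\Gamma)$ and $v\in\dom(\Gamma^*)$ have compact support.
\item[(H8)] With $\Pi=\Gamma+\Gamma^*$, we have $\|\nabla u\|\le c\|\Pi u\|$
for $u\in\ran(\Pi)\cap\dom(\Pi)$.
\end{itemize}

Constants implied by $\lesssim$ and $\approx$ depend only on $n$, $c$,
$\kappa_j$ and $\|B_j\|$, and \emph{not on $N$}. In statements involving an
angle $\mu$ or $\nu$, they may also depend on that angle and on
$\omega_1,\omega_2$.

\begin{defn}
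Put $\Gamma_B^*=B_1\Gamma^*B_2$, and $\Pi_B=\Gamma+\Gamma_B^*$ on
$\dom(\Gamma)\cap\dom(\Gamma_B^*)$. For real $t$ put
\[
 R_t^B=(\I+it\Pi_B)^{-1},\qquad
 Q_t^B=t\Pi_B(\I+t^2\Pi_B^2)^{-1}=\tfrac1{2i}(R_{-t}^B-R_t^B).
\]
\end{defn}

These operators exist by Lemma \ref{lem:res}. The main theorem is
\cite[Theorem 2.7]{AKM}, with the dependence on $N$ made explicit.

\begin{thm}\label{thm:main}
Assume {\rm(H1--8)}. Then for all $u\in\overline{\ran(\Pi_B)}$,
\[
 N^{-1}\|u\|^2\lesssim\int_0^\infty\|Q_t^Bu\|^2\,\frac{dt}t\lesssim N\|u\|^2 .
\]
\end{thm}

For $\omega<\mu<\frac\pi2$ let $S^o_\mu=\{z\ne0:|\arg z|<\mu\text{ or }
|\arg(-z)|<\mu\}$. Let $\Psi(S^o_\mu)$ consist of the holomorphic functions
$\psi$ on $S^o_\mu$ which are $O(\min\{|z|^s,|z|^{-s}\})$ for some $s>0$.
Lemma \ref{lem:res} allows us to define
\begin{equation}\label{eq:dunford}
 \psi(\Pi_B)=\frac1{2\pi i}\int_{\partial S^o_\nu}
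 \psi(\lambda)(\lambda\I-\Pi_B)^{-1}\,d\lambda,\qquad \omega<\nu<\mu .
\end{equation}
This elementary calculus is multiplicative and agrees with the usual
definition on rational functions \cite{ADM}. The second result is
\cite[Theorem 2.10]{AKM}.

\begin{thm}\label{thm:fc}
Assume {\rm(H1--8)} and let $\omega<\mu<\frac\pi2$. Then $\Pi_B$ has a bounded
$S^o_\mu$ holomorphic functional calculus:
$\|\psi(\Pi_B)\|\lesssim N\|\psi\|_\infty$ for all $\psi\in\Psi(S^o_\mu)$.
\end{thm}

In Section \ref{sec:op} we reduce both theorems to the upper quadratic
estimate on $\overline{\ran(\Gamma)}$. In Sections \ref{sec:od} and
\ref{sec:pp} we replace $Q_t^B$ by $\gamma_tA_t$ on that subspace. The new
argument is Proposition \ref{prop:tb}, which can be read on its own. It is
applied to $\gamma_tA_t$ in Section \ref{sec:carleson}.

\section{Operator theory of \texorpdfstring{$\Pi_B$}{the perturbed operator}}
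\label{sec:op}

Only (H1--3) are needed in this section. Let $X_1=\overline{\ran(\Gamma^*)}$
and $X_2=\overline{\ran(\Gamma)}$, with orthogonal projections $\PP^1$ and
$\PP^2$. Then $X_1^\perp=\nul(\Gamma)$ and $X_2^\perp=\nul(\Gamma^*)$, so
$\Gamma=\Gamma\PP^1$ and $\Gamma^*=\Gamma^*\PP^2$. Hypotheses (H1) and (H3)
give
\begin{equation}\label{eq:orth}
 X_1\perp X_2,\qquad B_2B_1X_1\perp X_2,\qquad B_1B_2X_2\perp X_1 .
\end{equation}
In this form it is clear that (H1--3), and likewise (H4--8), pass with the
same constants from the first of the triples
\begin{equation}\label{eq:triples}
 \{\Gamma,B_1,B_2\},\quad\{\Gamma^*,B_2,B_1\},\quad
 \{\Gamma,B_1^*,B_2^*\},\quad\{\Gamma^*,B_2^*,B_1^*\}
\end{equation}
to the other three.

Let $D$ be the restriction of $\Pi$ to $X=X_1\oplus X_2$. It is
off-diagonal, and its entries $\Gamma|_{X_1}$ and $\Gamma^*|_{X_2}$ are
injective and adjoint to one another. Hence $D$ is selfadjoint and injective,
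and $D^2$ is diagonal. Put $\beta_j=\PP^jB_j|_{X_j}$ and
\[
 \beta=\beta_1\oplus\beta_2,\qquad T=D\beta .
\]
By (H2), $\re(\beta x,x)\gtrsim\|x\|^2$ on $X$, so $\|\beta^{-1}\|\lesssim1$.
Thus $T$ is closed and injective, with dense domain and range in $X$. Define
bounded maps $J:X\to\mH$ and $W:\mH\to X$ by
\[
 J(x_1+x_2)=B_1x_1+x_2,\qquad Wu=\PP^1u+\PP^2B_2u .
\]

\begin{lem}\label{lem:sim}
We have $\|Jx\|\approx\|x\|$ and $\mH=\nul(W)\oplus JX$, with projections of
norm $\lesssim1$. In this splitting $\Pi_B=0\oplus JTJ^{-1}$. In particular
$\overline{\ran(\Pi_B)}=JX$. Moreover
$\|\Gamma u\|+\|\Gamma_B^*u\|\lesssim\|\Pi_Bu\|$ for $u\in\dom(\Pi_B)$.
\end{lem}

\begin{proof}
By \eqref{eq:orth}, $WJ=\beta$. So $J$ is bounded below, and $J\beta^{-1}W$
is the projection onto $JX$ along $\nul(W)$. Also
\[
 \Pi_Bu=\Gamma\PP^1u+B_1\Gamma^*\PP^2B_2u=JDWu,
\]
with equality of domains. Hence $\Pi_B$ vanishes on $\nul(W)$, and
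$\Pi_BJ=JT$. Finally, if $DWu=y_1+y_2$ with $y_j\in X_j$, then
$\Gamma_B^*u=B_1y_1$, $\Gamma u=y_2$ and $\|y_1+y_2\|\approx\|\Pi_Bu\|$.
\end{proof}

\begin{lem}\label{lem:res}
For real $t$ we have
\begin{equation}\label{eq:res}
 \|R_t^B\|+\|t\Gamma R_t^B\|+\|t\Gamma_B^*R_t^B\|\lesssim1 .
\end{equation}
For $t>0$, $u\in\dom(\Pi_B)$ and $v\in\dom(\Gamma)$ we have
\begin{equation}\label{eq:Q}
 \|Q_t^Bu\|\lesssim t\|\Pi_Bu\|,\qquad
 \|Q_t^B\Gamma v\|\lesssim t^{-1}\|v\| .
\end{equation}
If $\omega<\nu<\frac\pi2$, the resolvents of $T$ and $\Pi_B$ at any nonzero
$\lambda\notin S^o_\nu$ exist and have norm $\lesssim1/|\lambda|$.
\end{lem}

\begin{proof}
The operator $\beta^{-1}+itD$ and its adjoint both have real part
$\gtrsim\I$. Hence $\I+itT=(\beta^{-1}+itD)\beta$ has an inverse of norm
$\lesssim1$. Lemma \ref{lem:sim} and the identity $it\Pi_BR_t^B=\I-R_t^B$
give \eqref{eq:res}.

The first bound in \eqref{eq:Q} holds since $Q_t^Bu=R_t^BR_{-t}^B\,t\Pi_Bu$.
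For the second, put $\tilde v=J\beta^{-1}\PP^1v$. Then $W\tilde v=\PP^1v$, so
$\Pi_B\tilde v=\Gamma v$ and $tQ_t^B\Gamma v=(\I-R_t^BR_{-t}^B)\tilde v$.

For the last claim let $|\alpha|\le\frac\pi2-\nu$, and put
$\alpha_j=\alpha(\frac\pi2-\omega_j)/(\frac\pi2-\omega)$, so that
$\alpha_1+\alpha_2=2\alpha$. The operator
$\beta'=e^{i\alpha_1}\beta_1\oplus e^{i\alpha_2}\beta_2$ has real part
$\gtrsim\I$. Also $e^{i\alpha}T=V^{-1}D\beta'V$ for the unitary
$V=\I\oplus e^{i(\alpha_1-\alpha_2)/2}\I$. The first paragraph, applied to
$\beta'$, gives $\|(\I+ite^{i\alpha}T)^{-1}\|\lesssim1$ for real $t$. This is
the claim for $T$, and Lemma \ref{lem:sim} transfers it to $\Pi_B$.
\end{proof}

\begin{prop}\label{prop:reduce}
Suppose that each triple in \eqref{eq:triples} satisfies the estimate which
for the first triple reads
\begin{equation}\label{eq:goal}
 \int_0^\infty\|Q_t^Bu\|^2\,\frac{dt}t\lesssim N\|u\|^2,
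 \qquad u\in\overline{\ran(\Gamma)} .
\end{equation}
Then the conclusions of Theorems \ref{thm:main} and \ref{thm:fc} hold.
\end{prop}

\begin{proof}
By Lemma \ref{lem:sim} it suffices to prove them for $T$ on $X$. Write
$q_t(z)=tz/(1+t^2z^2)$. Since $J$ is the identity on $X_2$, \eqref{eq:goal}
is the upper estimate for $T$ on $X_2$. The second triple has the same $T$,
with $X_1$ and $X_2$ interchanged. The last two triples have $D\beta^*$ in
place of $T$, and $T^*=\beta^*(D\beta^*)(\beta^*)^{-1}$. Therefore
\begin{equation}\label{eq:upper}
 \int_0^\infty\big(\|q_t(T)x\|^2+\|q_t(T)^*x\|^2\big)\frac{dt}t
 \lesssim N\|x\|^2,\qquad x\in X .
\end{equation}

With $p_t=(\I+t^2T^2)^{-1}$ we have
$2\int_r^sq_t(T)^2\,dt/t=p_r-p_s$. Now $p_rx\to x$ as $r\to0$ for
$x\in\dom(T)$, and $p_sx\to0$ as $s\to\infty$ for $x\in\ran(T)$. By density
and uniform boundedness both limits hold on $X$. So
\[
 \|x\|^2=2\int_0^\infty(q_t(T)x,q_t(T)^*x)\,\frac{dt}t
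 \lesssim N^{1/2}\|x\|\Big(\int_0^\infty\|q_t(T)x\|^2\,\frac{dt}t\Big)^{1/2},
\]
which is the lower estimate.

Let $\psi\in\Psi(S^o_\mu)$. Since $\int_0^\infty q_t(z)^4\,dt/t=\frac1{12}$ on
$S^o_\mu$, Fubini's theorem in \eqref{eq:dunford} gives
\[
 (\psi(T)x,y)=12\int_0^\infty
 \big((\psi q_t^2)(T)\,q_t(T)x,\;q_t(T)^*y\big)\,\frac{dt}t .
\]
Taking norms in \eqref{eq:dunford} shows that
$\|(\psi q_t^2)(T)\|\lesssim\|\psi\|_\infty$. Hence \eqref{eq:upper} gives
$\|\psi(T)\|\lesssim N\|\psi\|_\infty$.
\end{proof}

\section{Harmonic analysis of \texorpdfstring{$\Pi_B$}{the perturbed operator}}
\label{sec:harm}

We now assume (H1--8) and prove \eqref{eq:goal}. Let $\dyadic$ be the set of
dyadic cubes in $\R^n$, and let $\dyadic_t$ consist of those whose sidelength
satisfies $l(Q)/2<t\le l(Q)$. We write $u_Q$ for the mean of $u$ over $Q$,
and $A_tu$ for the function which equals $u_Q$ on each $Q\in\dyadic_t$.

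\subsection{Off-diagonal estimates}\label{sec:od}

\begin{lem}\label{lem:od}
There is $\delta\approx1$ such that, for $t>0$, $Q\in\dyadic_t$ and
$\rho_Q(x)=e^{-\delta\dist(x,Q)/t}$,
\begin{equation}\label{eq:od}
 \|Q_t^Bu\|_{L_2(Q)}\lesssim\|\rho_Qu\|,\qquad u\in\mH .
\end{equation}
\end{lem}

\begin{proof}
Put $\rho=\rho_Q$ and $v=R_{\pm t}^Bu$. By (H5--6), $\rho v\in\dom(\Pi_B)$ and
\[
 (\I\pm it\Pi_B)(\rho v)=\rho u\pm it\big([\Gamma,\rho]
 +B_1[\Gamma^*,\rho]B_2\big)v .
\]
Since $t|\nabla\rho|\le\delta\rho$, \eqref{eq:res} gives
$\|\rho v\|\lesssim\|\rho u\|+\delta\|\rho v\|$, with a constant independent
of $\delta$. For small $\delta$ the last term can be absorbed. It remains to
note that $\rho=1$ on $Q$.
\end{proof}

If $u$ is the sum of an $L_2$ function and a constant, then
$\rho_Qu\in L_2$. So we can define $Q_t^Bu$ on each $Q\in\dyadic_t$ as the
$L_2(Q)$ limit of $Q_t^B(1_{\{|x|<r\}}u)$ as $r\to\infty$, and \eqref{eq:od}
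remains true.

\begin{defn}
The \emph{principal part} of $Q_t^B$ is the matrix function given by
$\gamma_t(x)\xi=(Q_t^B\xi)(x)$, where $\xi\in\C^N$ is regarded as a constant
function. The \emph{error} is $E_t=Q_t^B-\gamma_tA_t$.
\end{defn}

The limit defining $\gamma_t$ is locally uniform in $t$, so $\gamma_t$ depends
continuously on $t$ in $L_2^{\mathrm{loc}}$. By \eqref{eq:od},
$\|\gamma_t\xi\|_{L_2(Q)}\lesssim|Q|^{1/2}|\xi|$ for $Q\in\dyadic_t$. Hence
\begin{equation}\label{eq:gamma}
 \|\gamma_tA_tu\|\lesssim\|A_tu\|\le\|u\| ,
\end{equation}
and $E_t$ is uniformly bounded.

\subsection{Principal part approximation}\label{sec:pp}

The error is small on slowly varying functions, and also on rapidly
oscillating functions in $\ran(\Gamma)$.

\begin{lem}\label{lem:smooth}
For $u\in H^1(\R^n;\C^N)$ we have $\|E_tu\|\lesssim t\|\nabla u\|$.
\end{lem}

\begin{proof}
On $Q\in\dyadic_t$ we have $E_tu=Q_t^B(u-u_Q)$. For $y\in Q$ we have
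$\rho_Q(x)\lesssim e^{-\delta|x-y|/t}$. So \eqref{eq:od} and Jensen's
inequality give
\begin{align*}
 \|E_tu\|^2&\lesssim\sum_{Q\in\dyadic_t}\frac1{|Q|}\int_Q\int_{\R^n}
 e^{-2\delta|x-y|/t}|u(x)-u(y)|^2\,dx\,dy\\
 &\le t^{-n}\int_{\R^n}e^{-2\delta|z|/t}\,\|u(\cdot+z)-u\|^2\,dz .
\end{align*}
Now use $\|u(\cdot+z)-u\|\le|z|\,\|\nabla u\|$.
\end{proof}

\begin{lem}\label{lem:mean}
For $v\in\dom(\Gamma)$ we have
$\|A_t\Gamma v\|^2+\|E_t\Gamma v\|^2\lesssim t^{-1}\|v\|\,\|\Gamma v\|$.
\end{lem}

\begin{proof}
We may assume $\Gamma v\ne0$. Put $s=\|v\|/\|\Gamma v\|$. For
$Q\in\dyadic_t$ let $\eta(x)=\min\{1,\dist(x,\R^n\setminus Q)/s\}$. By (H7)
applied to $\eta v$,
\[
 \int_Q\Gamma v=\int_Q\big((1-\eta)\Gamma v-[\Gamma,\eta]v\big).
\]
The integrand on the right vanishes at distance greater than $s$ from
$\partial Q$, so it lives on a set of measure $\lesssim(s/t)|Q|$. By (H6) and
the Cauchy--Schwarz inequality,
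\[
 |Q|\,|(\Gamma v)_Q|^2\lesssim\frac st\int_Q\big(|\Gamma v|^2+s^{-2}|v|^2\big).
\]
Summing over $Q$ gives the bound for $A_t\Gamma v$. The bound for
$E_t\Gamma v$ follows from \eqref{eq:gamma}, because
$\|Q_t^B\Gamma v\|\lesssim\min\{\|\Gamma v\|,t^{-1}\|v\|\}$ by Lemma
\ref{lem:res}.
\end{proof}

\begin{prop}\label{prop:pp}
For $u\in\overline{\ran(\Gamma)}$ we have
$\displaystyle\int_0^\infty\|E_tu\|^2\,\frac{dt}t\lesssim\|u\|^2$.
\end{prop}

\begin{proof}
Since $D^2$ is selfadjoint, injective and diagonal, $u$ is the orthogonal sum
of the vectors $u_j=1_{[4^j,4^{j+1})}(D^2)u\in X_2$, $j\in\Z$. Put
$v_j=D^{-1}u_j\in X_1$. Then $u_j=\Gamma v_j=\Pi v_j$ and
$\|v_j\|\le2^{-j}\|u_j\|$, while (H8) gives
$\|\nabla u_j\|\lesssim2^j\|u_j\|$. By Lemmas \ref{lem:smooth} and
\ref{lem:mean},
\[
 \|E_tu_j\|\lesssim m(2^jt)\|u_j\|,\qquad m(r)=\min\{r,r^{-1/2}\}.
\]
As $\sum_jm(2^jt)\lesssim1$, the Cauchy--Schwarz inequality gives
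$\|E_tu\|^2\lesssim\sum_jm(2^jt)\|u_j\|^2$. Integrate against $dt/t$.
\end{proof}

\subsection{Carleson measure estimate}\label{sec:carleson}

The next proposition makes no reference to $\Pi_B$. Sums over $R\subset Q$
run over the dyadic subcubes of $Q$, including $Q$ itself. Sums over $Q'$ run
over the $2^n$ children of $Q$.

\begin{prop}\label{prop:tb}
Let $(G_Q)_{Q\in\dyadic}$ be positive semidefinite $N\times N$ matrices, and
put
\[
 \mE_Q(b)=\int_Q|b|^2+\sum_{R\subset Q}(G_Rb_R,b_R),\qquad b\in L_2(Q;\C^N).
\]
Suppose that for each $Q\in\dyadic$ and each unit vector $\xi\in\C^N$ there
is $b\in L_2(Q;\C^N)$ with
\begin{equation}\label{eq:tb}
 |(b_Q,\xi)|\ge\tfrac12\qquad\text{and}\qquad\mE_Q(b)\le K|Q| .
\end{equation}
Then $\sum_{Q\in\dyadic}(G_Qu_Q,u_Q)\le64NK^2\|u\|^2$ for all
$u\in L_2(\R^n;\C^N)$.
\end{prop}

\begin{proof}
Replacing some of the $G_Q$ by $0$ preserves \eqref{eq:tb}, so we may assume
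that only finitely many are nonzero. Then $\mE_Q(b)=(L_Qb,b)$ for a bounded
selfadjoint operator $L_Q\ge\I$ on $L_2(Q;\C^N)$.

(i) Regard $\xi\in\C^N$ as a constant function on $Q$, and define
$M_Q\xi=(L_Q^{-1}\xi)_Q$. The matrix $M_Q$ is the compression of $L_Q^{-1}$
to the constants, so it is Hermitian and $0\le M_Q\le\I$. Completing the
square,
\begin{equation}\label{eq:max}
 |Q|(M_Q\xi,\xi)=\max_{b\in L_2(Q;\C^N)}
 \Big\{2\re\int_Q(b,\xi)-\mE_Q(b)\Big\},
\end{equation}
and the maximum is attained at $L_Q^{-1}\xi$. For $|\xi|=1$, take $b$ from
\eqref{eq:tb} and insert $\overline{(b_Q,\xi)}\,b/K$ in \eqref{eq:max}. This
gives $(M_Q\xi,\xi)\ge|(b_Q,\xi)|^2/K$. Hence
\[
 (4K)^{-1}\I\le M_Q\le\I .
\]

(ii) For every $b$ we have $\mE_Q(b)=(G_Qb_Q,b_Q)+\sum_{Q'}\mE_{Q'}(b)$.
Apply this to the maximiser $b=L_Q^{-1}\xi$, whose mean is $M_Q\xi$, and use
its restrictions as competitors in \eqref{eq:max} on the children. We obtain
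\[
 |Q|(M_Q\xi,\xi)\le\sum_{Q'}|Q'|(M_{Q'}\xi,\xi)-(G_QM_Q\xi,M_Q\xi),
\]
which is \eqref{eq:key}. By (i),
\[
 \tr(M_QG_QM_Q)=\tr(G_Q^{1/2}M_Q^2G_Q^{1/2})\ge(4K)^{-2}\tr G_Q .
\]
Put $h_Q=2-N^{-1}\tr M_Q$, and let $\bar h_Q$ be the average of $h_{Q'}$ over
the children of $Q$. Both numbers lie in $[1,2]$, and the trace of
\eqref{eq:key} gives
\begin{equation}\label{eq:trace}
 \tr G_Q\le16NK^2\,|Q|\,(h_Q-\bar h_Q).
\end{equation}

(iii) Put $\Phi_Q=|Q|\,|u_Q|^2/h_Q$. Since $|Q|u_Q=\sum_{Q'}|Q'|u_{Q'}$, the
Cauchy--Schwarz inequality gives
$\sum_{Q'}\Phi_{Q'}\ge|Q|\,|u_Q|^2/\bar h_Q$. So by \eqref{eq:trace},
\[
 \sum_{Q'}\Phi_{Q'}-\Phi_Q\ge|Q|\,|u_Q|^2\,\frac{h_Q-\bar h_Q}{h_Q\bar h_Q}
 \ge\frac{|u_Q|^2\tr G_Q}{64NK^2}\ge\frac{(G_Qu_Q,u_Q)}{64NK^2}.
\]
Sum over finitely many consecutive generations containing all the cubes with
$G_Q\ne0$. The left side telescopes, and the sum of $\Phi_Q$ over any one
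generation lies between $0$ and $\|u\|^2$.
\end{proof}

\begin{rem}
Summing \eqref{eq:trace} gives the Carleson condition
$\sum_{R\subset Q}\tr G_R\le16NK^2|Q|$. A reader willing to quote Carleson's
embedding theorem can therefore omit step (iii). The trace in step (ii) is the
only source of the factor $N$ in our theorems.
\end{rem}

We apply the proposition to the matrices
\[
 G_Q=\int_{l(Q)/2}^{l(Q)}\int_Q\gamma_t(x)^*\gamma_t(x)\,\frac{dx\,dt}t,
\]
for which
\begin{equation}\label{eq:G}
 \sum_{R\subset Q}(G_Rb_R,b_R)
 =\int_0^{l(Q)}\|\gamma_tA_tb\|_{L_2(Q)}^2\,\frac{dt}t .
\end{equation}

\begin{lem}\label{lem:test}
These matrices satisfy \eqref{eq:tb} with $K\lesssim1$.
\end{lem}

\begin{proof}
Fix $Q$ and a unit vector $\xi$, and write $l=l(Q)$. Put
$\eta(x)=\max\{0,1-\dist(x,Q)/l\}$ and $w=\eta\xi$. For
$g\in\dom(\Gamma^*)$, hypothesis (H7) applied to $\eta g$, together with
(H6), gives
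\[
 |(\Gamma^*g,w)|=\Big|\int([\Gamma^*,\eta]g,\xi)\Big|
 \le c\|\nabla\eta\|\,\|g\| .
\]
Since $\Gamma=\Gamma^{**}$, it follows that $w\in\dom(\Gamma)$ and
\[
 \|w\|+l\|\nabla w\|+l\|\Gamma w\|\lesssim|Q|^{1/2}.
\]
For $0<\epsilon\le1$ put $s=\epsilon l$, $f=R_s^Bw$ and
\begin{equation}\label{eq:b}
 b=w-is\Gamma f=f+is\Gamma_B^*f .
\end{equation}
By \eqref{eq:res}, $\|f\|+s\|\Gamma f\|+s\|\Gamma_B^*f\|\lesssim|Q|^{1/2}$
uniformly in $\epsilon$. In particular $\|b\|^2\lesssim|Q|$. As $w=\xi$ on
$Q$, Lemma \ref{lem:mean} gives
\[
 |Q|\,|b_Q-\xi|^2\le s^2\|A_l\Gamma f\|^2
 \lesssim\frac{s^2}l\|f\|\,\|\Gamma f\|\lesssim\epsilon|Q| .
\]
Fix $\epsilon\approx1$ so small that $|b_Q-\xi|\le\frac12$. Then
$|(b_Q,\xi)|\ge\frac12$.

By (H1) and (H3), $\Gamma f\in\nul(\Gamma)$ and
$\Gamma_B^*f\in\nul(\Gamma_B^*)$. So the two formulas in \eqref{eq:b} show
that $b\in\dom(\Pi_B)$, with $\Gamma b=\Gamma w$ and
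$\Gamma_B^*b=\Gamma_B^*f$. Hence $\|\Pi_Bb\|\lesssim|Q|^{1/2}/l$. Now write
\[
 \gamma_tA_tb=Q_t^Bb-E_tw+E_t(is\Gamma f).
\]
The first two terms have norm $\lesssim(t/l)|Q|^{1/2}$, by \eqref{eq:Q} and
Lemma \ref{lem:smooth}. Proposition \ref{prop:pp} applies to the third.
Therefore
\[
 \int_0^l\|\gamma_tA_tb\|^2\,\frac{dt}t
 \lesssim|Q|\int_0^l\Big(\frac tl\Big)^2\frac{dt}t+\|s\Gamma f\|^2
 \lesssim|Q| .
\]
By \eqref{eq:G}, the restriction of $b$ to $Q$ satisfies
$\mE_Q(b)\lesssim|Q|$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:fc}]
Let $u\in\overline{\ran(\Gamma)}$. Since $Q_t^B=E_t+\gamma_tA_t$, Propositions
\ref{prop:pp} and \ref{prop:tb} and Lemma \ref{lem:test} give
\[
 \int_0^\infty\|Q_t^Bu\|^2\,\frac{dt}t
 \le2\int_0^\infty\|E_tu\|^2\,\frac{dt}t
 +2\sum_{Q\in\dyadic}(G_Qu_Q,u_Q)\lesssim N\|u\|^2 .
\]
This is \eqref{eq:goal}. All four triples in \eqref{eq:triples} satisfy
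(H1--8) with the same constants, so the estimate holds for each of them.
Proposition \ref{prop:reduce} now gives both theorems.
\end{proof}

\end{document}
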